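\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rd}{\,\mathrm{d}}

\begin{document}

\title[Covariance and almost sure decay of parabolic SPDEs]{Covariance and almost sure decay of parabolic stochastic partial differential equations with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For linear parabolic equations with multiplicative Wiener noise, the second moment is shown to bound the sample paths from below. No nonzero solution decays faster than $\exp(-Ct\log t)$, and a condition on the second moment alone yields finite Lyapunov exponents and a Furstenberg--Khasminskii formula. For the translation invariant systems of Hairer and Rosati, every nonzero solution has a finite Lyapunov exponent, however degenerate the noise. For L\'evy noise, a given solution can decay superexponentially only for a set of noise intensities of capacity zero, and this is sharp.
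\end{abstract}

\maketitle

\section{Introduction}

The solution of a linear parabolic equation with additive Wiener noise is Gaussian, and its covariance solves a deterministic equation \cite{LLS}. Kirchner, Lang, and Larsson \cite{KLL} derived such an equation for affine multiplicative L\'evy noise; see \cite{K,ALPS} for later analysis and numerical methods. With multiplicative noise it is less clear what the covariance says about the solution. Chebyshev's inequality bounds the paths from above, but the second moment may be carried by very rare paths. Typical paths could then be incomparably smaller. The basic question is whether the Lyapunov exponent
\[
\lambda(x)=\lim_{t\to\infty}t^{-1}\log\|X(t)\|,\qquad X(0)=x\neq0,
\]
can equal $-\infty$, although the second moment decays at most exponentially. Superexponential decay does occur for deterministic equations with bounded time-dependent potentials \cite{Me}.

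Hairer and Rosati \cite{HR} consider systems on the torus with translation invariant noise of order zero, and point out that $\lambda(x)>-\infty$ is unknown in general. They prove a bound uniform in $x$ for non-degenerate noise, and a spectral gap under stronger hypotheses. For linear equations driven by the stochastic Navier--Stokes equations, see \cite{HPRY,LLL,PR}. For passive scalars in white-in-time flows on the torus, see \cite{CC,St}, where the aim is uniformity in the diffusivity. These works use the particular form of the equation. Abstract results on backward uniqueness and decay, under structural conditions on the noise, are given in \cite{BN}.

In this paper we work with an arbitrary self-adjoint operator with compact inverse, as in \cite{KLL}, and allow gradient noise. For Wiener noise we prove a converse to Chebyshev's inequality which requires nothing beyond stochastic parabolicity. It gives backward uniqueness and excludes decay faster than $\exp(-Ct\log t)$. We then remove the logarithm under a condition on the second moment. From this we deduce that $\lambda(x)>-\infty$ for every equation in the class of \cite{HR} and every $x\ne0$, with no non-degeneracy assumption. For L\'evy noise the situation is different: two equations with the same covariance can have finite and infinite exponents, respectively. Nevertheless, the exceptional noise intensities form a set of capacity zero.

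The converse inequality rests on the localization lemma of Lov\'asz and Simonovits \cite{LS}. The use of localization to estimate sublevel sets is taken from Carbery and Wright \cite{CW} and from Nazarov, Sodin, and Volberg \cite{NSV}. The result for L\'evy noise uses subharmonicity in a parameter, an idea of Herman \cite{He}.

The paper is organized as follows. Section~\ref{s:spde} contains the setting and a series for the second moment. In Section~\ref{s:aux} we prove a small ball inequality on Wiener space, which is applied to the solution in Theorem~\ref{t:small} of Section~\ref{s:paths}. The main results on Lyapunov exponents are Theorem~\ref{t:lyap} in Section~\ref{s:lyap} and Theorem~\ref{t:torus} in Section~\ref{s:appl}. Finally, Section~\ref{s:levy} treats general L\'evy noise.

\section{The stochastic partial differential equation}\label{s:spde}

In this section we fix the setting and expand the solution in iterated integrals.

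Let $U$ and $H$ be real separable Hilbert spaces, and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $H$. Let $A$ be self-adjoint and positive definite on $H$, with compact inverse. Put $S(t)=e^{-tA}$, $V=\mathcal D(A^{1/2})$, and $\|v\|_V=\|A^{1/2}v\|$, with $\|v\|_V=\infty$ for $v\notin V$. For $x\ne0$, let $\alpha(x)$ be the smallest eigenvalue of $A$ whose eigenspace is not orthogonal to $x$. Then $t^{-1}\log\|S(t)x\|\to-\alpha(x)$.

Let $L$ be a square-integrable $U$-valued L\'evy process with mean zero and covariance operator $Q$. Let $(f_k)$ be an orthonormal basis of $\mathcal H=Q^{1/2}U$. The corresponding coordinates $L_k$ of $L$ are uncorrelated and have variance $t$. For $G\in\cL(V;\cL_2(\mathcal H;H))$ and $B_k=G(\cdot)f_k$ we consider the It\^o equation
\begin{equation}\label{e:spde}
\mathrm dX+AX\rd t=G(X)\rd L=\sum_kB_kX\rd L_k,\qquad X(0)=x\in H .
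\end{equation}
The difference of two solutions of an equation with affine noise solves \eqref{e:spde}. The following parabolicity condition is assumed throughout.

\begin{assumption}\label{a:par}
There are $\eta\in(0,1)$ and $b\ge0$ such that
\[
\sum_k\|B_kv\|^2\le2(1-\eta)\|v\|_V^2+b\|v\|^2,\qquad v\in V .
\]
\end{assumption}

The smallness condition of \cite{KLL} implies this with $\eta=1/2$ and $b=0$. By \cite{GK,Gy}, equation \eqref{e:spde} has a unique variational solution $X=X^x$, and It\^o's formula holds for $\|X\|^2$. In particular, $e^{-bt}\|X(t)\|^2$ is a supermartingale. For Wiener noise, $X$ is a continuous strong Markov process in $H$.

Define $Y_0(t)=S(t)x$ and $Y_{n+1}(t)=\int_0^tS(t-s)G(Y_n(s))\rd L(s)$. The next lemma is standard for Wiener noise, cf.~\cite{LR}.

\begin{lemma}\label{l:chaos}
Let $\rho=\sqrt{1+\eta}$. Then
\begin{equation}\label{e:weighted}
\sum_{n\ge0}\rho^{2n}\,\E\|Y_n(t)\|^2\le e^{2bt}\|x\|^2 .
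\end{equation}
For $z\in[0,1]$, the series $\sum_nz^nY_n$ solves \eqref{e:spde} with $zG$ in place of $G$. For $R\in\cL(H)$,
\begin{equation}\label{e:moment}
\E\|RX(t)\|^2=\sum_{n\ge0}\sum_{k_1,\dots,k_n}\int\|RS(s_n)B_{k_n}S(s_{n-1})\cdots B_{k_1}S(s_0)x\|^2\rd s_0\cdots\mathrm ds_{n-1},
\end{equation}
where the integral is over $s_i>0$ with $s_0+\dots+s_n=t$.
\end{lemma}

\begin{proof}
By It\^o's formula, $\E\|Y_n(t)\|^2+2\int_0^t\E\|Y_n\|_V^2\rd s$ equals $\|x\|^2$ for $n=0$ and $\int_0^t\sum_k\E\|B_kY_{n-1}\|^2\rd s$ for $n\ge1$. Let $\phi_N(t)$ be the sum over $n\le N$ in \eqref{e:weighted}. Since $\rho^2(1-\eta)=1-\eta^2$, Assumption~\ref{a:par} gives
\[
\phi_N(t)+2\eta^2\sum_{n\le N}\rho^{2n}\int_0^t\E\|Y_n\|_V^2\rd s\le\|x\|^2+2b\int_0^t\phi_N\rd s .
\]
Gronwall's lemma yields \eqref{e:weighted} and convergence of $\sum_nz^nY_n$ in $L^2(\Omega\times(0,t);V)$. Hence the sum solves the equation. Finally, $Y_n$ is an $n$-fold iterated integral with deterministic kernel. Such integrals of different orders are orthogonal, and It\^o's isometry gives \eqref{e:moment}.
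\end{proof}

Formula \eqref{e:moment} is the Neumann series of the second moment equation of \cite{KLL}, evaluated at equal times. It depends on $L$ only through $Q$.

\section{Auxiliary results}\label{s:aux}

Our goal here is Proposition~\ref{p:small}. Subsection~\ref{ss:sub} provides an estimate in one variable, and Subsection~\ref{ss:loc} provides the reduction to one variable.

\subsection{Subharmonic functions}\label{ss:sub}

For a probability measure $\mu$ on $[-1,1]$ put
\[
p(\mu)=1+\sup_{w\in\mathbb C}\int\log^+\frac1{|z-w|}\,\mu(\mathrm dz).
\]
If $\mu$ is normalized Lebesgue measure on a set of measure at least $\delta$, then $p(\mu)\le2+\log(2/\delta)$ by rearrangement.

\begin{lemma}\label{l:sub}
Let $r>1$ and let $u\le0$ be subharmonic in $\{|z|<r\}$, with $u(0)>-\infty$. If $p(\mu)<\infty$, then $\int u\rd\mu\ge C_r\,p(\mu)\,u(0)$, where $C_r$ depends only on $r$.
\end{lemma}

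\begin{proof}
By the Riesz decomposition \cite[\S4.5]{Ra}, $-u=h+\int g(\cdot,w)\,m(\mathrm dw)$. Here $h\ge0$ is harmonic, $m$ is a positive measure, and $0\le g(z,w)\le\log(2r/|z-w|)$ is the Green function of the disc. Put $r'=(1+r)/2$. On $[-1,1]$, Harnack's inequality gives $h\le C_rh(0)$, and also $g(\cdot,w)\le C_rg(0,w)$ if $|w|\ge r'$. If $|w|<r'$, then $g(0,w)\ge\log(r/r')$, and hence $\int g(\cdot,w)\rd\mu\le C_rp(\mu)g(0,w)$. Integrate with respect to $m$.
\end{proof}

\subsection{Localization}\label{ss:loc}

The lemma of Lov\'asz and Simonovits \cite[Lemma~2.5]{LS} states the following. If $g_1,g_2$ are continuous and integrable on $\R^N$ with positive integrals, then there are points $\xi_0,\xi_1$ and an affine function $\ell\colon[0,1]\to[0,\infty)$ such that
\[
\int_0^1\ell(\tau)^{N-1}g_i\bigl((1-\tau)\xi_0+\tau\xi_1\bigr)\rd\tau>0,\qquad i=1,2 .
\]
Let $\gamma$ be the standard Gaussian measure on $\R^N$. For subsets of a line, $|\cdot|$ denotes length.

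\begin{lemma}\label{l:loc}
Let $O,O'\subset\R^N$ be disjoint open sets with $\gamma(O)>e^{-s}$ and $\gamma(O')>e^{-s'}$, and put $\Lambda=2(s+s'+2)$. Then there is a segment $J$ such that
\[
0<|J|^2\le8\Lambda,\qquad J\cap O'\ne\emptyset,\qquad|J\cap O|\ge\frac{e^{-s}}{2e\Lambda}\,|J| .
\]
\end{lemma}

\begin{proof}
Approximate $1_O$ and $1_{O'}$ from below by continuous functions, subtract $e^{-s}$ and $e^{-s'}$, and multiply by the Gaussian density. The localization lemma gives a probability measure $\mu$ on a segment with $\mu(O)>e^{-s}$ and $\mu(O')>e^{-s'}$. The segment is not a point, because the sets are disjoint.

Parametrize the line by arclength $\tau$, with the origin at the maximum of the density of $\mu$. This density is $ce^{-\psi}$, where $\psi\colon\R\to[0,\infty]$, $\psi(0)=0$, and $\psi(\tau)-\tau^2/2$ is convex. It follows that $\psi(\tau)\ge\tau^2/2$. Thus $J=\{\psi\le\Lambda\}$ satisfies $0<|J|^2\le8\Lambda$. By convexity $\psi\le1$ on $\Lambda^{-1}J$, so that $c|J|\le e\Lambda$. Convexity also gives
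\[
\int e^{\psi/2}\rd\mu=c\int e^{-\psi(\tau)/2}\rd\tau\le c\int e^{-\psi(\tau/2)}\rd\tau=2 .
\]
Therefore $\mu(J^c)\le2e^{-\Lambda/2}\le\frac12e^{-s-s'}$. Hence $J$ meets $O'$, and $c|J\cap O|\ge\mu(J\cap O)\ge\frac12e^{-s}$.
\end{proof}

\subsection{A small ball inequality on Wiener space}

\begin{proposition}\label{p:small}
Let $F=\sum_nF_n$ be the Wiener chaos decomposition of an $H$-valued function of countably many independent standard Gaussian variables. Suppose that $D\ge3$ and
\[
\E\|F\|^2=1,\qquad\sum_n\rho^{2n}\,\E\|F_n\|^2\le e^D .
\]
Then, with a constant $C$ depending only on $\eta$,
\[
\PP\bigl(\|F\|<e^{-Cs(D+s)}\bigr)\le e^{-s}\qquad\text{for all }s\ge\log D .
\]
\end{proposition}

\begin{proof}
The projections of $F$ onto the polynomials of degree at most $N$ in the first $N$ variables converge to $F$ in $L^2$, and projection does not increase the weighted sum. We may therefore assume that $F$ is a polynomial on $(\R^N,\gamma)$ with $\E\|F\|^2\ge1/2$. All constants below depend only on $\eta$.

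We first bound the growth of $F$. Let $\Psi=\sum_n\rho^nF_n$ and $r=1/\rho$. Then $F=T_r\Psi$, where $T_r$ is the Ornstein--Uhlenbeck operator. Since $r/\sqrt{1-r^2}=\eta^{-1/2}$, Mehler's formula and a shift of the variable give
\[
F(\xi+h)=\int\Psi\bigl(r\xi+\sqrt{1-r^2}\,y\bigr)\exp\Bigl(\frac{h\cdot y}{\sqrt\eta}-\frac{h\cdot h}{2\eta}\Bigr)\gamma(\mathrm dy)
\]
for $\xi,h\in\R^N$. This identity extends analytically to $h\in\mathbb C^N$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:growth}
\|F(\xi+h)\|\le\Xi(\xi)\,e^{|h|^2/(2\eta)},\qquad h\in\mathbb C^N,
\end{equation}
where $\Xi=(T_r\|\Psi\|^2)^{1/2}$ is continuous and $\E\,\Xi^2\le e^D$.

Next we find points where $F$ is large and $\Xi$ is not too large. We have $\|F\|\le T_r\|\Psi\|$, and $T_r\colon L^2\to L^{2+\eta}$ is a contraction by Nelson's theorem \cite[Chapter~5]{Ja}. H\"older's inequality thus gives
\[
\tfrac12\le\tfrac14+e^D\gamma\bigl(\|F\|>\tfrac12\bigr)^{\eta/(2+\eta)} .
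\]
Hence $\gamma(\|F\|>\frac12)\ge2e^{-C_1D}$ for some $C_1>1$. By Chebyshev's inequality, the open set $O'=\{\|F\|>\frac12,\ \Xi<e^{C_1D}\}$ satisfies $\gamma(O')>e^{-C_1D}$.

Now let $\epsilon\le1/2$, and suppose that $O=\{\|F\|<\epsilon\}$ satisfies $\gamma(O)>e^{-s}$. Take $J$ from Lemma~\ref{l:loc} with $s'=C_1D$. Let $\xi\in J\cap O'$, and let $h$ be a vector of length $|J|$ parallel to $J$. By \eqref{e:growth} there is $C_2$ such that the subharmonic function
\[
u(z)=\log\|F(\xi+zh)\|-C_2\Lambda
\]
is nonpositive for $|z|<2$. Moreover, $u(0)\ge-\log2-C_2\Lambda$, while $u\le\log\epsilon$ on a subset of $[-1,1]$ of measure at least $e^{-s}/(2e\Lambda)$. Lemma~\ref{l:sub} yields
\[
\log(1/\epsilon)\le C_3\Lambda(s+\log\Lambda)\le C_4s(D+s),
\]
because $s\ge\log D\ge1$. The claim follows for any $C>\max\{C_4,1\}$.
\end{proof}

The restriction $s\ge\log D$ cannot be replaced by $s\geq1$. For the normalized $n$th power of one Gaussian variable we may take $D=n$, and the median of $|F|$ is $\exp(-\frac12n\log n+O(n))$.

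\section{The second moment and the sample paths}\label{s:paths}

We can now bound the solution from below by its second moment. In Sections~\ref{s:paths}--\ref{s:appl} the process $L$ is a Wiener process.

\begin{theorem}\label{t:small}
Let $\|x\|=1$, $t>0$, and $\|R\|_{\cL(H)}\le1$. Suppose that $\sigma^2=\E\|RX(t)\|^2>0$, and let $D\ge3+2bt-\log\sigma^2$. Then
\[
\PP\bigl(\|RX(t)\|<\sigma e^{-Cs(D+s)}\bigr)\le e^{-s}\qquad\text{for all }s\ge\log D,
\]
where $C$ depends only on $\eta$. In particular, $\PP(RX(t)=0)\in\{0,1\}$ for every $R\in\cL(H)$.
\end{theorem}

\begin{proof}
The variable $Y_n(t)$ belongs to the $n$th Wiener chaos. By \eqref{e:weighted}, we have $D\ge3$ and Proposition~\ref{p:small} applies to $F=RX(t)/\sigma$. For the last statement let $s\to\infty$.
\end{proof}

\begin{corollary}\label{c:tlogt}
Let $x\ne0$. Almost surely, $X(t)\ne0$ for all $t\geq0$ and
\[
\liminf_{t\to\infty}\frac{\log\|X(t)\|}{t\log t}\ge-C\bigl(1+b+\alpha(x)\bigr),
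\]
where $C$ depends only on $\eta$.
\end{corollary}

\begin{proof}
Let $\|x\|=1$. Since $\E\|X(n)\|^2\ge\|S(n)x\|^2$, Theorem~\ref{t:small} applies for large $n$ with $D=(1+2b+2\alpha(x))n$ and $s=2\log n$. It gives $\PP(\|X(n)\|<\epsilon_n)\le n^{-2}$, where $\epsilon_n=\exp(-C'(1+b+\alpha(x))n\log n)$. Optional stopping for $e^{-bt}\|X(t)\|^2$ shows that
\[
\PP\Bigl(\inf_{t\le n}\|X(t)\|\le\epsilon_n^2\Bigr)\le n^{-2}+e^{bn}\epsilon_n^2 .
\]
Both claims follow from the Borel--Cantelli lemma.
\end{proof}

\section{Lyapunov exponents}\label{s:lyap}

In this section we remove the logarithm from Corollary~\ref{c:tlogt}. The idea is to apply Theorem~\ref{t:small} afresh whenever the normalized solution has a moderate norm in $V$.

For $x\ne0$ define the angular process and its integrated energy by
\[
\pi(t)=\frac{X(t)}{\|X(t)\|},\qquad I(t)=\int_0^t\|\pi(s)\|_V^2\rd s .
\]
It\^o's formula gives
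\begin{equation}\label{e:log}
\log\|X(t)\|=\log\|x\|+\int_0^tq(\pi(s))\rd s+M(t),
\end{equation}
where $M=\sum_k\int\langle B_k\pi,\pi\rangle\rd L_k$ and
\[
q(v)=-\|v\|_V^2+\tfrac12\sum_k\|B_kv\|^2-\sum_k\langle B_kv,v\rangle^2 .
\]
By Assumption~\ref{a:par}, $-2\|v\|_V^2-b/2\le q(v)\le b/2$ for unit vectors $v\in V$, and $[M](t)\le2I(t)+bt$. In particular, $M(t)=o(t)$ almost surely on the event $I(t)=O(t)$. Furthermore,
\begin{equation}\label{e:super}
\|X(t)\|^2e^{2\eta I(t)-bt}\le\|x\|^2e^{2M(t)-2[M](t)},
\end{equation}
and the right-hand side is a positive supermartingale.

\begin{assumption}\label{a:cov}
There are $\beta\ge0$ and a nondecreasing function $\omega\colon[0,\infty)\to[1,\infty)$, with $\log\omega(E)=o(E)$ as $E\to\infty$, such that all $x\in V$ with $\|x\|=1$ satisfy
\[
\E\|X^x(t)\|^2\ge e^{-\beta t}\qquad\text{for }t\ge\omega(\|x\|_V^2).
\]
\end{assumption}

If the almost sure decay rates are bounded uniformly in $x$, then Fatou's lemma gives this inequality for each $x$ and all large $t$. The assumption adds only a bound on the waiting time, which may be almost exponential in $\|x\|_V^2$.

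\begin{theorem}\label{t:lyap}
Under Assumption~\ref{a:cov} there is a constant $C_*$, depending only on $\eta,b,\beta,\omega$, with the following properties.
\begin{enumerate}
\item[(i)] For every $x\ne0$, almost surely,
\[
\limsup_{t\to\infty}\frac{I(t)}t\le C_*,\qquad\liminf_{t\to\infty}\frac{\log\|X(t)\|}t\ge-2C_*-\frac b2 .
\]
\item[(ii)] The process $\pi$ has an invariant probability measure. Every such measure $\mu$ satisfies $\int\|v\|_V^2\rd\mu\le C_*$. If $\mu$ is ergodic, then $t^{-1}\log\|X^x(t)\|\to\int q\rd\mu$ almost surely for $\mu$-almost every $x$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that there are $K>0$ and $T\ge3$ such that
\begin{equation}\label{e:key}
\PP\bigl(I(2t)>Kt\log t\bigr)\le2t^{-6}\qquad\text{if }t\ge T,\ \|x\|=1,\ \|x\|_V^2\le K\log(4t).
\end{equation}
Suppose that $t$ is large and $2t\ge\omega(\|x\|_V^2)$. Theorem~\ref{t:small}, with $D=(1+4b+2\beta)t$ and $s=6\log t$, gives $\|X(2t)\|^2\ge e^{-K_1t\log t}$ outside an event of probability $t^{-6}$. By \eqref{e:super}, we have $\|X(2t)\|^2e^{2\eta I(2t)-2bt}\le t^6$ outside another such event. Together these give the bound in \eqref{e:key}, with $K$ depending only on $\eta,b,\beta$. Since $\log\omega(E)=o(E)$, we can then choose $T$ so large that $\omega(K\log(4t))\le2t$ for $t\ge T$. This proves \eqref{e:key}.

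Now let $x\ne0$. Choose a deterministic time $\tau_0$ with $X(\tau_0)\in V$ almost surely, and put $T_1=\max\{T,\exp(\|\pi(\tau_0)\|_V^2/K)\}$. Given $\tau_{j-1}$ and $T_j$, let $\theta_j$ be the first $t\ge T_j$ such that
\begin{equation}\label{e:stop}
\|\pi(\tau_{j-1}+t)\|_V^2\le K\log t,\qquad I(\tau_{j-1}+t)-I(\tau_{j-1})\le Kt\log t .
\end{equation}
Put $\tau_j=\tau_{j-1}+\theta_j$ and $T_{j+1}=\max\{T,\theta_j/4\}$. The conditions \eqref{e:stop} are closed, since $\|\cdot\|_V$ is lower semicontinuous on $H$. Thus the $\tau_j$ are stopping times, and $\|\pi(\tau_{j-1})\|_V^2\le K\log(4T_j)$.

If $t\ge T_j$ and $I(\tau_{j-1}+2t)-I(\tau_{j-1})\le Kt\log t$, then \eqref{e:stop} holds at some time in $[t,2t]$. By \eqref{e:key} and the strong Markov property,
\[
\PP(\theta_j>2t\mid\mathcal F_{\tau_{j-1}})\le2t^{-6},\qquad t\ge T_j .
\]
Hence all $\theta_j$ are finite, and the variables $\zeta_j=\theta_j1_{\{\theta_j>2T_j\}}$ have conditional fourth moments bounded by an absolute constant. By the strong law for martingales, $\limsup n^{-1}\sum_{j\le n}\zeta_j^2$ is almost surely bounded by an absolute constant. For $j\ge2$ we have $\theta_j\le\max\{2T,\theta_{j-1}/2,\zeta_j\}$, and therefore
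\[
\tfrac34\sum_{j\le n}\theta_j^2\le\theta_1^2+4T^2n+\sum_{j\le n}\zeta_j^2 .
\]
Since $\tau_n\ge n$ and $I(\tau_n)\le I(\tau_0)+K\sum_{j\le n}\theta_j^2$, the first bound in (i) follows. The second follows from \eqref{e:log}.

For (ii), note that $\pi$ is a Feller process on the unit sphere, because $X^x(t)$ is almost surely nonzero and depends continuously on $x$ in $L^2(\Omega;H)$. The sets $\{\|v\|_V^2\le E\}$ are compact. By (i), the long-run fraction of time spent outside such a set is at most $C_*/E$. The time averages of the laws of $\pi$ over $[0,n]$ are therefore tight, and the Krylov--Bogoliubov theorem gives an invariant measure. The other claims follow from (i), \eqref{e:log}, and Birkhoff's theorem, applied first to $\min\{\|v\|_V^2,E\}$ and then to $q$.
\end{proof}

To obtain a limit for every initial value, we use one more condition on the second moment. For an orthonormal basis $(e_j)$ of $H$ it reads
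\begin{equation}\label{e:HS}
\sum_j\E\|X^{e_j}(1)\|^2<\infty .
\end{equation}
This holds if $\sum_k\|B_k\|_{\cL(H)}^2<\infty$ and $\operatorname{tr}S(2)<\infty$. Indeed, let $s_0+\dots+s_n=1$. H\"older's inequality for Schatten norms, with exponents $2/s_i$, gives
\[
\|S(s_n)B_{k_n}\cdots B_{k_1}S(s_0)\|_{\cL_2(H)}^2\le\operatorname{tr}S(2)\prod_i\|B_{k_i}\|_{\cL(H)}^2,
\]
and we sum this bound in \eqref{e:moment}. We call \eqref{e:spde} \emph{irreducible} if for all $x,v\ne0$ there is $t$ with $\E\langle X^x(t),v\rangle^2>0$.

\begin{proposition}\label{p:limit}
Assume \eqref{e:HS}.
\begin{enumerate}
\item[(i)] For each $x$, the limit $\lambda(x)=\lim_nn^{-1}\log\|X^x(n)\|\in[-\infty,\infty)$ exists almost surely and is deterministic. If it is finite, it is also the limit along real times. For $c\in[-\infty,\infty)$, the set $H_c=\{x:\lambda(x)\le c\}$ is a closed subspace.
\item[(ii)] If Assumption~\ref{a:cov} holds and \eqref{e:spde} is irreducible, then $\lambda(x)=\int q\rd\mu$ for every $x\ne0$ and every invariant probability measure $\mu$ of $\pi$.
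\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{e:HS}, $X^x(n)=\Phi_n\cdots\Phi_1x$ with independent, identically distributed, square-integrable Hilbert--Schmidt operators $\Phi_j$. Ruelle's theorem for compact operators \cite[Corollary~2.2]{Ru} states that, almost surely, $n^{-1}\log\|\Phi_n\cdots\Phi_1y\|$ converges for all $y$. It also states that the vectors with limit at most $c$ form a measurable closed subspace.

Let $\mathcal V_n$ be this subspace for the sequence $\Phi_{n+1},\Phi_{n+2},\dots$. Then $\{x\in\mathcal V_0\}=\{X^x(n)\in\mathcal V_n\}$, and $\mathcal V_n$ is independent of $X^x(n)$. Apply Theorem~\ref{t:small} with $R$ the projection onto $\mathcal V_n^\perp$. Given $\mathcal V_n$, the event has probability $0$ or $1$. Up to null sets it is thus a tail event, so $\lambda(x)$ is deterministic. It follows that $H_c=\{x:x\in\mathcal V_0\text{ a.s.}\}$ is a closed subspace.

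If $\lambda(x)$ is finite, then $I(t)=O(t)$ by \eqref{e:super}, and hence $M(t)=o(t)$. The function $\log\|X(t)\|-M(t)-bt/2$ is nonincreasing, so the limit holds along real times.

For (ii), $c=\lambda(x)$ is finite by Theorem~\ref{t:lyap}. By the Markov property, $X^x(t)\in H_c$ almost surely for each $t$. Irreducibility gives $H_c=H$. As $x\neq0$ was arbitrary, $\lambda$ is constant on $H\setminus\{0\}$. Birkhoff's theorem and \eqref{e:log} identify the constant.
\end{proof}

\section{Applications}\label{s:appl}

It remains to verify Assumption~\ref{a:cov}, which is a deterministic task. All terms in \eqref{e:moment} are nonnegative, so it suffices to find one that is not too small.

\subsection{A sufficient condition}

We call an operator $C=\sum_kc_kB_k$, with complex coefficients and $\sum_k|c_k|^2\le1$, a \emph{letter}. It acts on the complexification of $H$, or on $H$ itself if the equation is complex linear. Let $\Pi$ be the spectral projection of $A$ for a fixed interval $[0,\kappa]$. By \eqref{e:moment} and the Cauchy--Schwarz inequality, any letters $C_1,\dots,C_n$ satisfy
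\begin{equation}\label{e:word}
\E\|X^x(t)\|^2\ge e^{-2\kappa t}\int_{[0,1]^n}\|\Pi C_nS(s_{n-1})\cdots C_1S(s_0)x\|^2\rd s,\qquad t\ge n .
\end{equation}
Assumption~\ref{a:cov} therefore holds, with $\beta=2\kappa+1$ and polynomial $\omega$, under the following condition.
\begin{enumerate}
\item[(W)] There is $p$ such that, for all large $E$ and all unit vectors $x$ with $\|x\|_V^2\le E$, some choice of $n\le E^p$ letters makes the integral in \eqref{e:word} at least $\exp(-E^p)$.
\end{enumerate}
Below, $c$ and $K$ denote positive constants which do not depend on $x$ or $E$ and may change from line to line.

\begin{example}[Finitely many potentials]
Let $A=1+(-\Delta)^a$, $a>0$, on a closed connected Riemannian manifold. Let $B_1,\dots,B_r$ be the multiplications by the components of a smooth embedding $g$ into $\R^r$. Any further $B_k$ are subject only to Assumption~\ref{a:par}. We verify (W) with $\kappa=1$.

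The projection $\phi$ of $x$ onto the eigenvalues at most $2E$ satisfies $\langle x,\phi\rangle\ge1/2$ and $\|\phi\|_{C^1}\le E^K$. Extend $\phi\circ g^{-1}$ to a Lipschitz function on a cube. Its Bernstein polynomials provide a polynomial $P$ with $\|\phi-P(g)\|\le1/4$, of degree at most $n_0=\lceil E^K\rceil$, whose coefficients have absolute sum at most $K^{n_0}$. Hence $|\langle B_{k_n}\cdots B_{k_1}x,1\rangle|\ge K^{-n_0}$ for some $n\le n_0$ and $k_i\le r$. These $B_k$ are symmetric and bounded on $H$ and on $V$, and $\|S(s)v-v\|\le\sqrt s\|v\|_V$. Inserting the factors $S(s_i)$ therefore changes the inner product by at most $nK^n\max_i\sqrt{s_i}$. Restricting the integral in \eqref{e:word} to $s_i\le e^{-Kn_0}$, we see that it is at least $e^{-Kn_0^2}$. Thus Theorem~\ref{t:lyap} applies.

If there are no further $B_k$, then \eqref{e:HS} holds and the equation is irreducible. To see the latter, suppose that $\E\langle X^x(t),v\rangle^2$ vanishes for all $t$. By \eqref{e:moment}, $\langle P_2(g)e^sS(s)P_1(g)x,v\rangle=0$ for all $s$ and all polynomials $P_1,P_2$. Letting $s\to\infty$ gives $\langle x,P_1(g)\rangle\langle v,P_2(g)\rangle=0$, so $x=0$ or $v=0$. By Proposition~\ref{p:limit}, all nonzero solutions have the same finite exponent. In \cite{HR} this is obtained on the torus for $a>d/2$.
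\end{example}

\begin{example}[Gradient noise]
Let $H$ consist of the functions of mean zero on $\mathbb T^d=\R^d/2\pi\mathbb Z^d$, $d\ge2$, and let $A$ be elliptic of second order with constant coefficients. Suppose that the $B_k$ include nonzero multiples of $\cos(\xi_j)\partial_l$ and $\sin(\xi_j)\partial_l$ for all $j\ne l$. The vector $x$ has a Fourier coefficient of size at least $E^{-K}$ at a mode with $0<|k|\le K\sqrt E$. Choose $l$ with $k_l\ne0$. Multiples of $e^{\pm\mathrm i\xi_j}\partial_l$ move all other coordinates of $k$ to $1$, and then multiples of $e^{\pm\mathrm i\xi_l}\partial_j$ move $k_l$ to $1$. There are at most $K\sqrt E$ steps. Each of them, together with $S(s_i)$, contributes a factor of modulus at least $e^{-KE}$. Hence (W) holds.
\end{example}

\subsection{Translation invariant systems}

Let $d,m\ge1$ and $a>0$, and let $\nu$ be a diagonal $m\times m$ matrix with positive diagonal entries. Let $W$ be any Wiener process in $L^2(\mathbb T^d;\R^{m\times m})$ whose law is invariant under translations. In $H=L^2(\mathbb T^d;\R^m)$ we consider
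\begin{equation}\label{e:HR}
\mathrm du+\nu(-\Delta)^au\rd t=(\mathrm dW)\,u,\qquad u(0)=x .
\end{equation}
For $a\ge1$ and smooth $W$ this is the equation of \cite{HR}. Assumption~\ref{a:cov} may fail on $H$, as it does for $W=0$. We shall verify it on a quotient of an invariant subspace.

\begin{theorem}\label{t:torus}
For every $x\ne0$, the quantity $t^{-1}\log\|u(t)\|$ converges almost surely to a finite deterministic number.
\end{theorem}

\begin{proof}
The process $X=e^{-t}u$ solves \eqref{e:spde} with $A=1+\nu(-\Delta)^a$. The Fourier coefficients $W_j$ of $W$ are independent apart from $W_{-j}=\overline{W_j}$, and they are circularly symmetric for $j\ne0$. We may thus take as $B_k$ some constant real matrices, together with pairs $C+\overline C$ and $\mathrm i(C-\overline C)$, where $C=e^{\mathrm ij\cdot\xi}N$ and $N\in\mathbb C^{m\times m}$. The constant matrices and the operators $C$, $\overline C$ are letters, of \emph{degree} $0$, $j$, $-j$. Only these letters will be used. Since $\E\|W(1)\|_{L^2}^2<\infty$, we have $\sum_k\|B_k\|_{\cL(H)}^2<\infty$. So Assumption~\ref{a:par} and \eqref{e:HS} hold.

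By Proposition~\ref{p:limit}, it suffices to show that $H_{-\infty}=\{0\}$. This subspace is closed and translation invariant. If it is nonzero, its complexification contains a nonzero element $x$ of one of the spaces $M_{k_0}=e^{\mathrm ik_0\cdot\xi}\mathbb C^m$. We fix such an $x$ and show that $X^x$ decays at most exponentially, which is a contradiction.

\emph{Step 1: a quotient.} A \emph{word} is a product $P_nC_nP_{n-1}\cdots C_1P_0$, $n\ge0$, of letters $C_i$ and projections $P_i$ onto eigenspaces of $\nu$. Let $\cA_j$ be the complex span of the words of total degree $j$. Then $\cA_i\cA_j\subset\cA_{i+j}$, and $\cA_0$ is a unital subalgebra of $\mathbb C^{m\times m}$. Choose a maximal proper $\cA_0$-submodule $\mathcal U$ of $\cA_0x$, and put
\[
M_k''=\cA_{k-k_0}x,\qquad M_k'=\{y\in M_k'':\cA_{k_0-k}y\subset\mathcal U\},\qquad Z_k=M_k''/M_k' .
\]
Elements of $\cA_j$ map $M_k''$ to $M_{k+j}''$ and $M_k'$ to $M_{k+j}'$. If $y\in M_k''\setminus M_k'$, then $x\in\cA_{k_0-k}y+\mathcal U$ by maximality. Since $\mathcal U=M_{k_0}'$, this gives
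\begin{equation}\label{e:simple}
\cA_jy=Z_{k+j}\qquad\text{for all }j\text{ and all }y\in Z_k\setminus\{0\}.
\end{equation}

Identify $Z_k$ with $M_k''\ominus M_k'$ and let $Z=\bigoplus_kZ_k$. The closed spaces $\bigoplus_kM_k''$ and $\bigoplus_kM_k'$ are invariant under the noise operators and under the self-adjoint operators $S(t)$. By Lemma~\ref{l:chaos}, the orthogonal projection of $X^x$ onto $Z$ therefore solves \eqref{e:spde} in $Z$, with the restriction of $A$ and the compressed noise operators. Its initial value is nonzero, because $x\notin\mathcal U$. By Theorem~\ref{t:lyap}, applied to $Z$ as a real Hilbert space, it suffices to prove (W) in $Z$.

\emph{Step 2: periodicity.} Let $\Sigma=\{k:Z_k\ne0\}$. For $k\in\Sigma$, the $\cA_0$-module $Z_k$ is simple by \eqref{e:simple}. Its annihilator $\mathfrak m_k$ is thus a maximal two-sided ideal of the finite-dimensional algebra $\cA_0$. There are only finitely many such ideals. Let $\mathcal I_j$ be the span of $\cA_{-j}\cA_j$, which is a two-sided ideal of $\cA_0$. By \eqref{e:simple},
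\[
k+j\in\Sigma\quad\Longleftrightarrow\quad\mathcal I_j\not\subset\mathfrak m_k .
\]
So the set $\Sigma-k$ depends only on $\mathfrak m_k$. Consequently, $\Sigma$ is a finite union of cosets of the group $\Gamma=\{j\in\mathbb Z^d:\Sigma+j=\Sigma\}$.

Let $\mathcal J$ be a finite symmetric generating set of $\Gamma$. For $j\in\mathcal J$ and $k\in\Sigma$ we have $\mathcal I_j+\mathfrak m_k=\cA_0$. Hence the identity on $Z_k$ is induced by a finite sum $\sum_ia_iw_i$, with $a_i\in\cA_{-j}$ and words $w_i$ of degree $j$. This sum depends only on $j$ and $\mathfrak m_k$, and passing to a quotient does not increase the norms of the $a_i$. We obtain a finite set $\mathcal W$ of words and $c>0$ such that
\begin{equation}\label{e:step}
\max\{\|wy\|:w\in\mathcal W\text{ of degree }j\}\ge c\|y\|,\qquad j\in\mathcal J,\ k\in\Sigma,\ y\in Z_k .
\end{equation}

\emph{Step 3: descent to low modes.} Choose $r$ so large that the ball $\{|k|\le r\}$ meets every coset in $\Sigma$ and contains the degrees of all partial products of words in $\mathcal W$. Choose $\kappa$ so that $\Pi$ is the identity on the modes in this ball.

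Let $y\in Z$ be a unit vector with $\|y\|_V^2\le E$. It has a component $y_k$ with $|k|\le E^K$ and $\|y_k\|\ge E^{-K}$. At most $E^K$ steps from $\mathcal J$ lead from $k$ into the ball, and we stop at the first entrance. Apply \eqref{e:step} at each step, merge adjacent projections, and drop the last projection. This gives $n\le E^K$ letters with
\[
\|C_nP_{n-1}\cdots C_1P_0y_k\|\ge\exp(-E^K).
\]
This vector lies in a mode of the ball. By the choice of $r$, each $P_i$ acts on a mode $l$ with $1\le|l|\le E^K$.

Exponentials with distinct exponents are linearly independent. So each $P_i$ equals $\int_0^1\phi(s)e^{-s\nu}\rd s$ for one of finitely many bounded functions $\phi$. On $M_l$ we have $S(s)=e^{-s}e^{-s|l|^{2a}\nu}$, and a change of variables gives $P_i=\int_0^1\psi_i(s)S(s)\rd s$ there, with $|\psi_i|\le K|l|^{2a}$. By the Cauchy--Schwarz inequality,
\[
\int_{[0,1]^n}\|C_nS(s_{n-1})\cdots C_1S(s_0)y_k\|^2\rd s\ge\exp(-E^K).
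\]
The other components of $y$ are mapped to other modes, so they can only increase the integral in \eqref{e:word}. This proves (W).
\end{proof}

\section{From Wiener noise to L\'evy noise}\label{s:levy}

The second moment does not distinguish Wiener noise from other L\'evy noise with the same covariance operator. The sample paths do, and we first show that the results of Sections~\ref{s:paths} and~\ref{s:lyap} can fail in the presence of jumps.

\begin{example}
Let $H=\ell^2(\mathbb Z)$, $\Theta e_n=e_{n+1}$, and $A_0e_n=(1+n^2)e_n$. Put
\[
A=A_0+2-\Theta-\Theta^*,\qquad B_1=\Theta-1,\qquad B_2=\Theta^*-1 .
\]
Let $L_k(t)=N_k(t)-t$, with independent Poisson processes of rate one, and let $\xi=N_1-N_2$. The jumps act by $\Theta^{\pm1}$ and the drift between them is $-A_0$, so
\[
X(t)=\sum_nx_n\exp\Bigl(-t-\int_0^t(n+\xi(s))^2\rd s\Bigr)e_{n+\xi(t)} .
\]
We have $\E\min_{y\in\R}\int_0^h(y+\xi(s))^2\rd s=h^2/3$. The strong law of large numbers over blocks of length $h$ gives $\limsup t^{-1}\log\|X(t)\|\le-h/3$ for every $h$. Thus all solutions decay superexponentially.

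On the other hand, let $t\ge1$. With probability $e^{-2t}/|n|!$, the walk $n+\xi$ goes straight to $0$ by time $1$ and stays there until time $t$. For $\|x\|=1$, Jensen's inequality gives
\[
\E\|X(t)\|^2\ge\sum_nx_n^2e^{-4t-3n^2}\ge e^{-4t-3\|x\|_V^2}.
\]
So Assumption~\ref{a:cov} holds. If $L_1,L_2$ are replaced by Brownian motions, the second moment is unchanged, but by Theorem~\ref{t:lyap} no nonzero solution decays superexponentially.
\end{example}

Such behavior is exceptional. For $z\in[0,1]$, let $X_z$ denote the solution of \eqref{e:spde} with $zG$ in place of $G$.

\begin{theorem}\label{t:levy}
Let $L$ be any L\'evy process as in Section~\ref{s:spde}, and let $x\ne0$. Then
\[
\limsup_{n\to\infty}n^{-1}\log\|X_z(n)\|>-\infty\quad\text{almost surely}
\]
for all $z\in[0,1]$ outside a set of logarithmic capacity zero, and hence of Hausdorff dimension zero. Conversely, every compact subset of $(0,1]$ of capacity zero is contained in the exceptional set of some equation.
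\end{theorem}

\begin{proof}
Let $r=\sqrt\rho$. By \eqref{e:weighted}, the sum $\sum_kr^k\|Y_k(n)\|$ has expectation $O(e^{bn})$. Almost surely it is therefore at most $e^{(b+1)n}$ for all large $n$. For these $n$, the functions
\[
u_n(z)=\frac1n\log\Bigl\|\sum_kz^kY_k(n)\Bigr\|-b-1
\]
are subharmonic and nonpositive in $\{|z|<r\}$, and $u_n(0)\to-\alpha(x)-b-1$.

Let $\mu$ be a probability measure on $[0,1]$ with $p(\mu)<\infty$. Lemma~\ref{l:sub} and Fatou's lemma give $\int\limsup_nu_n\rd\mu>-\infty$ almost surely. By Lemma~\ref{l:chaos} and Fubini's theorem, the exceptional set is a Borel set of $\mu$-measure zero. Every compact set of positive capacity carries such a measure, by Frostman's theorem \cite[\S3.3]{Ra}. This proves the first claim.

Now let $Z\subset(0,1]$ be nonempty, compact, and of capacity zero. The set $\{-1/z:z\in Z\}$ also has capacity zero. By Evans' theorem \cite[\S5.5]{Ra}, it carries a probability measure $\mu$ with $\int\log|1+zy|\,\mu(\mathrm dy)=-\infty$ for all $z\in Z$. Take $H=\R$ and the equation $\mathrm dX+X\rd t=zX\rd L$, where $L$ is a compensated compound Poisson process with jumps $y_i$ of law $\mu$. The solution is a deterministic exponential times $\prod_i(1+zy_i)$. By the strong law of large numbers, it decays superexponentially for every $z\in Z$.
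\end{proof}

\begin{remark}
One question is not settled here. For Wiener noise under Assumption~\ref{a:par} alone, we do not know whether the exceptional set in Theorem~\ref{t:levy} is always empty. It is empty for the systems \eqref{e:HR} and for all equations satisfying (W). In general, Corollary~\ref{c:tlogt} shows that the decay rate at an exceptional intensity could grow at most like $\log t$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALPS} A.~Andersson, A.~Lang, A.~Petersson, and L.~Schroer, \emph{Finite element approximation of Lyapunov equations related to parabolic stochastic PDEs}, arXiv:1910.05261.

\bibitem{BN} Z.~Brze\'zniak and M.~Neklyudov, \emph{Backward uniqueness and the existence of the spectral limit for some parabolic SPDEs}, arXiv:0806.0616.

\bibitem{CW} A.~Carbery and J.~Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett., 8 (2001), pp.~233--248.

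\bibitem{CC} R.~Chemnitz and D.~Chemnitz, \emph{Mixing at the Batchelor scale for white-in-time flows}, arXiv:2512.04297.

\bibitem{Gy} I.~Gy\"ongy, \emph{On stochastic equations with respect to semimartingales III}, Stochastics, 7 (1982), pp.~231--254.

\bibitem{GK} I.~Gy\"ongy and N.~V. Krylov, \emph{On stochastic equations with respect to semimartingales II. It\^o formula in Banach spaces}, Stochastics, 6 (1982), pp.~153--173.

\bibitem{HPRY} M.~Hairer, S.~Punshon-Smith, T.~Rosati, and J.~Yi, \emph{Lower bounds on the top Lyapunov exponent for linear PDEs driven by the two-dimensional stochastic Navier--Stokes equations}, arXiv:2411.10419.

\bibitem{HR} M.~Hairer and T.~Rosati, \emph{Spectral gap for projective processes of linear SPDEs}, arXiv:2307.07472.

\bibitem{He} M.~R. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv., 58 (1983), pp.~453--502.

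\bibitem{Ja} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{K} K.~Kirchner, \emph{Numerical methods for the deterministic second moment equation of parabolic stochastic PDEs}, arXiv:1611.02164.

\bibitem{KLL} K.~Kirchner, A.~Lang, and S.~Larsson, \emph{Covariance structure of parabolic stochastic partial differential equations with multiplicative L\'evy noise}, arXiv:1506.00624.

\bibitem{LLS} A.~Lang, S.~Larsson, and Ch.~Schwab, \emph{Covariance structure of parabolic stochastic partial differential equations}, arXiv:1210.3447.

\bibitem{LLL} Z.~Lian, R.~Liu, and K.~Lu, \emph{Unique ergodicity for the projective process of the 2D Navier--Stokes equation with nondegenerate noise}, arXiv:2608.18075.

\bibitem{LR} S.~V. Lototsky and B.~L. Rozovskii, \emph{Wiener chaos solutions of linear stochastic evolution equations}, Ann. Probab., 34 (2006), pp.~638--662.

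\bibitem{LS} L.~Lov\'asz and M.~Simonovits, \emph{Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms, 4 (1993), pp.~359--412.

\bibitem{Me} V.~Z. Meshkov, \emph{On the possible rate of decay at infinity of solutions of second order partial differential equations}, Math. USSR-Sb., 72 (1992), pp.~343--361.

\bibitem{NSV} F.~Nazarov, M.~Sodin, and A.~Volberg, \emph{Local dimension-free estimates for volumes of sublevel sets of analytic functions}, Israel J. Math., 133 (2003), pp.~269--283.

\bibitem{PR} S.~Punshon-Smith and T.~Rosati, \emph{Unique ergodicity of projective cocycles over the 2D stochastic Navier--Stokes equations}, arXiv:2609.01697.

\bibitem{Ra} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Ru} D.~Ruelle, \emph{Characteristic exponents and invariant manifolds in Hilbert space}, Ann. of Math., 115 (1982), pp.~243--290.

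\bibitem{St} D.~Stacy, \emph{Lyapunov exponents for passive scalars in white-in-time flows}, arXiv:2609.26588.

\end{thebibliography}

\end{document}
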